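\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sq}{{\mathscr Q}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\st}{{\mathscr T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[$\dbar$ on products and Hartogs triangles]{$L^p$ estimates for $\dbar$ on arbitrary products of planar sets and on Hartogs triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

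\begin{abstract}
The best constant in the $L^p$ estimate for $\dbar$ on $(0,q)$-forms is determined, up to a factor depending only on $n$, on every product of $n$ planar open sets and for all $1\le p\le\infty$. It is comparable to the $q$-th largest of the one-variable constants. In particular, Kerzman's sup-norm problem has a positive answer on every bounded product of planar domains, with no condition on the boundaries. Estimates for all $1\le p\le\infty$ are also obtained on the Hartogs triangles of every real exponent. In both results the solution operator must depend on $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Omega\subset\C^n$ be open and nonempty, and let $1\le p\le\infty$. For a form $f=\sum_J f_J\,d\bar z_J$, put $\|f\|_p=\sum_J\|f_J\|_{L^p(\Omega)}$. Let $K_{p,q}(\Omega)\in(0,\infty]$ be the infimum of the numbers $K$ such that every $\dbar$-closed $f\in L^p_{0,q}(\Omega)$ can be written as $f=\dbar u$ with $\|u\|_p\le K\|f\|_p$. Derivatives are taken in the sense of distributions. For a planar set $D$, write $K_p(D)=K_{p,1}(D)$. This paper concerns the size of $K_{p,q}$ on products of planar sets and on the Hartogs triangles
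\[
\h_\gamma=\{(z_1,z_2)\in\C^2:\ |z_1|^\gamma<|z_2|<1\},\qquad\gamma>0 .
\]

In one variable, boundary regularity plays no role. The Cauchy transform and Schur's test give
\begin{equation}\label{E:area}
K_p(D)\le 2\sqrt{|D|/\pi},
\end{equation}
where $|D|$ is the area of $D$. On products the problem is harder. It goes back to Henkin \cite{Hen71} and to Kerzman \cite{Ker71}, who asked for sup-norm estimates on the polydisc. Chen and McNeal \cite{CM} proved $L^p$ estimates, $1\le p<\infty$, on products of two $C^1$ domains, with the norm of $\partial f_1/\partial\bar z_2$ added to the right side. After work of Fassina--Pan \cite{FP} and Dong--Pan--Zhang \cite{DPZ}, estimates with no derivative of the data, including the case $p=\infty$, were obtained by Yuan \cite{Yuan} for $C^2$ factors and by Li \cite{Li} for $C^{1,\alpha}$ factors.

The closest results to ours are for bounded Lipschitz factors. Li, Long and Luo \cite{LLL} treat $(0,1)$-forms for $1<p\le\infty$. Yao and Zhang \cite{YZ} treat $(0,q)$-forms for $1<p<\infty$, and also obtain Sobolev estimates. The constants in these papers depend on the boundary. For $p=2$, Hilbert space methods are available; see \cite{CS} for products and \cite{GLR} for a description of the sets with $K_2(D)<\infty$.

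The main result removes all hypotheses on the factors and identifies the constant.

\begin{theorem}\label{T:main}
Let $1\le p\le\infty$ and $1\le q\le n$. Let $D_1,\dots,D_n\subset\C$ be any nonempty open sets, numbered so that $K_p(D_1)\ge\dots\ge K_p(D_n)$, and let $\Omega=D_1\times\dots\times D_n$. Then
\begin{equation}\label{E:main}
\tfrac14K_p(D_q)\le K_{p,q}(\Omega)\le C_nK_p(D_q),
\end{equation}
where $C_n$ depends only on $n$.

If $K_p(D_q)<\infty$, there is a linear operator $H$ on forms with $L^p$ coefficients, lowering the degree by one, such that $\|H\|\le C_nK_p(D_q)$ and
\begin{equation}\label{E:homotopy}
f=\dbar Hf+H\dbar f
\end{equation}
for every form $f$ of degree at least $q$ with $f,\dbar f\in L^p$.
\end{theorem}

Combining this with \eqref{E:area} gives the following.

\begin{corollary}\label{C:bounded}
If $D_1,\dots,D_n\subset\C$ are open sets of area at most $\pi\rho^2$, then $K_{p,q}(D_1\times\dots\times D_n)\le 2C_n\rho$ for all $1\le p\le\infty$ and $1\le q\le n$.
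\end{corollary}

The usual product formula, due to Nijenhuis and Woolf \cite{NW} and developed in \cite{YZ}, uses a projection onto holomorphic functions in each factor. No bounded projection of this kind exists for $p=\infty$, even on the disc. Instead, Section \ref{S:approx} constructs approximate inverses of $\dbar$ on an arbitrary planar set, with error $O(N^42^{-N})$ and with all relevant norms $O(N^4)$. Section \ref{S:product} applies the product formula to these operators, and iterates along $N=2,4,8,\dots$ in the manner of Nash and Moser. The lower bound in \eqref{E:main} is proved in Section \ref{S:necessary}.

The one-variable construction borrows localization by capacity from Vitushkin \cite{Vit} and Maz'ya \cite{Maz}, and a stopping rule from the proof of Frostman's lemma. Lemma \ref{L:split} is a relative of the linear decompositions of Shvartsman \cite{Shv} and Drake \cite{Dra}, which require the Sobolev exponent to exceed the dimension. It allows every exponent, at the cost of a logarithmic loss. It is also analogous to oblivious routing in networks \cite{Rac,ER}. None of these results is assumed here.

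On the Hartogs triangle $\h_1$, Chen and McNeal \cite{CM} obtained $L^p$ estimates under extra conditions on the data. Zhang \cite{Zha} removed the conditions for $4\le p<\infty$. Khanh and Nguyen \cite{KN} recently proved the estimate, with power weights, for rational $\gamma$ and $1<p<\infty$. They average over a finite covering of $\h_\gamma$ by $\D\times\D^*$, where $\D$ is the unit disc and $\D^*=\D\setminus\{0\}$. In Section \ref{S:Hartogs}, a Poincar\'e series on the universal covering replaces this average. This gives all real exponents and both endpoints.

\begin{theorem}\label{T:Hartogs}
Let $\gamma>0$ and $1\le p\le\infty$. There is a linear operator $T$ that solves $\dbar Tf=f$ for every $\dbar$-closed $f\in L^p_{0,1}(\h_\gamma)$ and satisfies
\[
\|Tf\|_{L^p(\h_\gamma)}\le C_\gamma\|f\|_{L^p(\h_\gamma)} .
\]
More generally, if $\alpha\in\R$ and $0\le\ve<\min(1,1/\gamma)$, there is a linear solution operator with $\big\||z_2|^\alpha Tf\big\|_p\le C_{\gamma,\ve}\big\||z_2|^{\alpha+\ve}f\big\|_p$.
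\end{theorem}

The constants in both theorems are independent of $p$, but the operators are not. Section \ref{SS:examples} shows that this is unavoidable. No attempt is made to optimize $C_n$.

\section{The $\dbar$-equation in the plane}\label{S:plane}

\subsection{Notation}
Throughout, $s$ is the exponent conjugate to $p$, and pairings are bilinear. In Sections \ref{S:plane} and \ref{S:approx}, $\dbar=\partial/\partial\bar z$, and functions on an open set $D\subset\C$ are extended by zero. In these sections $\|\cdot\|$ is the norm of $L^s(\C)$ and $\|\cdot\|_X$ is the norm of $L^s(X)$. The letter $C$ denotes absolute constants; in particular, they do not depend on $p$ or $D$.

Let $\sq_k$ be the family of dyadic squares of side $2^{-k}$. For $Q\in\sq_k$, let $\lambda Q$ be the concentric closed square of side $\lambda2^{-k}$, and let $\av h_Q$ be the mean of $h$ over $Q$. Poincar\'e's inequality
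\begin{equation}\label{E:Poincare}
\|h-\av h_Q\|_{\lambda Q}\le C2^{-k}\|\nabla h\|_{\lambda Q},\qquad\lambda=1,2,3,
\end{equation}
holds uniformly in $1\le s\le\infty$. The squares $4Q$, $Q\in\sq_k$, have bounded overlap. This is used without comment to add local estimates.

\begin{definition}
An operator on $L^s$ is \emph{regular} if it is bounded and has a transpose acting on $L^p$.
\end{definition}

For $s<\infty$ every bounded operator is regular. For $s=\infty$, regularity means weak-$*$ continuity. It is preserved by composition, by norm limits, and by locally finite sums that define bounded operators. The operators below are assembled in these ways from convolutions with $L^1$ kernels, multiplications, and integrations against $L^p$ functions. They are therefore regular.

When $p=1$, the Hahn--Banach theorem will be applied in spaces of continuous functions, so it produces measures. The following fact converts them to functions:
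\begin{equation}\label{E:Weyl}
\text{a measure $\nu$ on $D$ with $\dbar\nu\in L^1_{\rm loc}(D)$ is absolutely continuous.}
\end{equation}
Indeed, by Weyl's lemma $\nu$ is locally the sum of a holomorphic function and the Cauchy transform of an $L^1$ function.

Fix a smooth radial function $\eta\ge0$ with integral $1$, supported in $\{\frac12\le|z|\le1\}$. Put
\[
\eta_t(z)=t^{-2}\eta(z/t),\qquad\kappa_t(z)=\frac1{\pi z}\int_{|\zeta|>|z|}\eta_t(\zeta)\,dA(\zeta).
\]
Then $\kappa_t$ is supported in $\{|z|\le t\}$, $\|\kappa_t\|_{L^1}\le2t$, and $\dbar\kappa_t=\delta_0-\eta_t$. Hence
\begin{equation}\label{E:Cauchy}
\phi=\eta_t*\phi+\kappa_t*\dbar\phi,\qquad\phi\in C_c^\infty(\C).
\end{equation}
If $t=2^{-N}$ with $N\ge1$, then $\kappa_1-\kappa_t$ is smooth and supported in $\{t/2\le|z|\le1\}$. Its gradient is $O(|z|^{-2})$, so
\begin{equation}\label{E:log}
\|\nabla(\kappa_1-\kappa_t)\|_{L^1}\le CN .
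\end{equation}

\subsection{A linear left inverse}

\begin{lemma}\label{L:dual}
$K_p(D)$ is the least $K$ such that $\|\phi\|\le K\|\dbar\phi\|$ for all $\phi\in C_c^\infty(D)$.
\end{lemma}

\begin{proof}
If $\dbar u=f$, then $\int f\phi=-\int u\,\dbar\phi$. Taking the supremum over $\|f\|_p\le1$ gives the inequality with $K=K_p(D)$. Conversely, the inequality shows that $\dbar\phi\mapsto-\int f\phi$ has norm at most $K\|f\|_p$. The Hahn--Banach theorem, with \eqref{E:Weyl} if $p=1$, represents this functional by a solution $u$ with $\|u\|_p\le K\|f\|_p$.
\end{proof}

\begin{lemma}\label{L:left}
If $K_p(D)\le1$, there is a regular operator $G$ on $L^s(\C)$ with $\|G\|\le C$ and $G\dbar\phi=\phi$ for all $\phi\in C_c^\infty(D)$.
\end{lemma}

\begin{proof}
By \eqref{E:Poincare}, an absolute $k\ge0$ can be fixed so that
\[
Z\phi=\eta*\phi-\sum_{Q\in\sq_k}\av{\eta*\phi}_Q\,1_Q
\]
has norm at most $\frac12$ on $L^s(\C)$. Let $z_Q$ be the center of $Q\in\sq_k$, and put $w_Q=\exp(-\sqrt{1+|z-z_Q|^2})$. Since $|\dbar w_Q|\le\frac12w_Q$, Lemma \ref{L:dual} applied to $w_Q\phi$ gives $\|w_Q\phi\|\le2\|w_Q\dbar\phi\|$. Thus
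\[
|\av{\eta*\phi}_Q|\le C\|w_Q\dbar\phi\|,\qquad\phi\in C_c^\infty(D).
\]
By Hahn--Banach and \eqref{E:Weyl}, there is $u_Q\in L^p(D)$ with $\|u_Q\|_p\le C$ and $\av{\eta*\phi}_Q=\int u_Qw_Q\,\dbar\phi$. Define
\[
G_0g=\kappa_1*g+\sum_{Q\in\sq_k}1_Q\int u_Qw_Q\,g .
\]
Since $w_Q\le1$ and $\sum_Qw_Q\le C$, it follows that $\|G_0\|\le C$. By \eqref{E:Cauchy}, $\phi=G_0\dbar\phi+Z\phi$. Take $G=(I-Z)^{-1}G_0$.
\end{proof}

\section{Approximate inverses in one variable}\label{S:approx}

The operator $G$ returns arbitrary $L^s$ functions, and these cannot be used as test functions on $D$. This section replaces $G$ by operators whose values are supported in $D$.

\subsection{A linear splitting}
In the application of the next lemma, the weight $m$ measures the local size of $\C\setminus D$.

\begin{lemma}\label{L:split}
Let $N\ge1$ be an integer and let $m:\C\to[0,2^N]$ be measurable. There is a linear map $(h,y)\mapsto c$, defined for $h\in W^{1,s}(\C)$ and $y\in L^s(\C)$, such that $c=h$ whenever $y=mh$, and
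\[
\|\nabla c\|+\|mc\|\le CN^3\big(\|h\|+\|\nabla h\|+\|y\|\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: weights at coarser scales.}
Put $m_N=m$, and suppose $m_k$ has been defined for some $1\le k\le N$. Call $Q\in\sq_k$ \emph{heavy} if
\[
\|m_k\|_Q>N2^k|Q|^{1/s},
\]
and let $\sh_k$ be the set of heavy squares. For $Q\in\sh_k$, choose smooth functions $\theta_Q\ge0$, supported in $2Q$, with $|\nabla\theta_Q|\le C2^k$. Choose them so that $\Theta_k=\sum_{Q\in\sh_k}\theta_Q$ is at most $1$ everywhere and equals $1$ on each heavy square. For example, enumerate $\sh_k$, take standard cutoffs $\omega_i$ for its squares, and use $\omega_i\prod_{l<i}(1-\omega_l)$. Define
\begin{equation}\label{E:mk}
m_{k-1}=(1-\Theta_k)m_k+\sum_{Q\in\sh_k}|\nabla\theta_Q| .
\end{equation}

Summing a geometric series gives $m_k\le m_j+C2^j$ for $k\le j$. In particular $m_k\le C2^N$. If $j<N$, then $m_j\le(1-\Theta_{j+1})m_{j+1}+C2^j$, and the first term vanishes on the heavy squares of $\sq_{j+1}$. These facts imply
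\begin{equation}\label{E:growth}
\|m_k\|_Q\le CN2^j|Q|^{1/s}\qquad\text{for }Q\in\sq_j,\quad0\le k\le j\le N .
\end{equation}

\emph{Step 2: a trace inequality.}
Let $h_j=\sum_{Q\in\sq_j}\av h_Q1_Q$. On $Q\in\sq_k$,
\[
h-\av h_Q=(h-h_N)+\sum_{j=k+1}^N(h_j-h_{j-1}).
\]
The function $h_j-h_{j-1}$ is constant on each square of $\sq_j$. So \eqref{E:growth} and \eqref{E:Poincare} give
\[
\|m_k(h_j-h_{j-1})\|_Q\le CN2^j\|h_j-h_{j-1}\|_Q\le CN\|\nabla h\|_Q .
\]
Also $\|m_k(h-h_N)\|_Q\le C\|\nabla h\|_Q$, because $m_k\le C2^N$. Add these estimates, and apply the result to the nine squares that make up $3Q$. The means of $h$ on these squares differ by at most $C2^{-k}|Q|^{-1/s}\|\nabla h\|_{3Q}$. Using \eqref{E:growth} once more,
\begin{equation}\label{E:trace}
\|m_k(h-\av h_Q)\|_{3Q}\le CN^2\|\nabla h\|_{3Q},\qquad Q\in\sq_k,\quad0\le k\le N .
\end{equation}

\emph{Step 3: passing the data to coarser scales.}
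For $Q\in\sh_k$, the converse of H\"older's inequality provides $\rho_Q\in L^p(Q)$ with
\[
\int_Q\rho_Qm_k=1,\qquad\|\rho_Q\|_p\le\big(N2^k|Q|^{1/s}\big)^{-1}.
\]
Put $y_N=y$. For $k=N,\dots,1$ and $Q\in\sh_k$, define
\[
v_Q=h-\int_Q\rho_Q\,(m_kh-y_k),\qquad
y_{k-1}=(1-\Theta_k)y_k+\sum_{Q\in\sh_k}|\nabla\theta_Q|\,v_Q .
\]
If $y=mh$, then \eqref{E:mk} and induction show that $y_k=m_kh$ and $v_Q=h$ at every stage.

In general $v_Q=h-\av h_Q+d_Q$, where the constant $d_Q$ is
\[
d_Q=\int_Q\rho_Q\big(y_k-m_k(h-\av h_Q)\big).
\]
By \eqref{E:trace}, $N2^k|Q|^{1/s}|d_Q|\le\|y_k\|_Q+CN^2\|\nabla h\|_{3Q}$. Together with \eqref{E:Poincare}, \eqref{E:growth} and \eqref{E:trace}, this yields
\begin{equation}\label{E:vQ}
N2^k\|v_Q\|_{2Q}+\|m_kv_Q\|_{2Q}\le C\|y_k\|_Q+CN^2\|\nabla h\|_{3Q}.
\end{equation}
It follows that $\|y_{k-1}\|\le(1+C/N)\|y_k\|+CN\|\nabla h\|$. There are only $N$ steps, so
\begin{equation}\label{E:yk}
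\|y_k\|\le C\big(\|y\|+N^2\|\nabla h\|\big),\qquad0\le k\le N .
\end{equation}

\emph{Step 4: returning to the finest scale.}
Put $c_0=h$ and
\[
c_k=(1-\Theta_k)c_{k-1}+\sum_{Q\in\sh_k}\theta_Qv_Q,\qquad1\le k\le N .
\]
Let $c=c_N$. It depends linearly on $(h,y)$, and equals $h$ if $y=mh$. Write $\Phi_k=|\nabla c_k|+m_k|c_k|$. Since $\nabla v_Q=\nabla h$, the product rule and \eqref{E:mk} give the pointwise bound
\[
\Phi_k\le\Phi_{k-1}+|\nabla h|+\sum_{Q\in\sh_k}\big(|\nabla\theta_Q|+\theta_Qm_k\big)|v_Q| .
\]
By \eqref{E:vQ} and \eqref{E:yk}, $\|\Phi_k\|\le\|\Phi_{k-1}\|+C(\|y\|+N^2\|\nabla h\|)$. Finally, \eqref{E:growth} and \eqref{E:trace} with $j=k=0$ show that $\|\Phi_0\|\le CN^2(\|h\|+\|\nabla h\|)$. Summing over $k$ proves the lemma.
\end{proof}

\subsection{The approximate inverse}

\begin{definition}
Let $W(D)$ be the space of smooth functions in $L^s(\C)$ whose support, a closed subset of $\C$, lies in $D$. Let $V(D)=\{\phi\in W(D):\dbar\phi\in L^s\}$.
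\end{definition}

If $D$ is bounded, both spaces are $C_c^\infty(D)$.

\begin{proposition}\label{P:approx}
Suppose $K_p(D)\le1$, and let $N\ge1$ be an integer. There are regular operators $A,B,E$ on $L^s(D)$ such that:
\begin{enumerate}
\item $A$ maps $L^s(D)$ into $V(D)$, and $\dbar A$ is regular;
\item $\|A\|+\|\dbar A\|+\|B\|\le CN^4$ and $\|E\|\le CN^42^{-N}$;
\item $A\dbar\phi=B\phi$ and $\phi-B\phi=E\dbar\phi$ for all $\phi\in V(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t=2^{-N}$. All squares $Q$ in this proof belong to $\sq_N$. For $g\in L^s(D)$, put
\[
h=\eta*Gg+(\kappa_1-\kappa_t)*g,
\]
with $G$ from Lemma \ref{L:left}. By \eqref{E:log}, $\|h\|+\|\nabla h\|\le CN\|g\|$. If $g=\dbar\phi$ with $\phi\in C_c^\infty(D)$, then $h=\eta_t*\phi$ by \eqref{E:Cauchy}.

\emph{Step 1: local capacities.}
For $\phi\in C_c^\infty(D)$, define
\[
a_Q(\phi)=\av{\eta_t*\phi}_Q,\qquad[\phi]_Q=\|\dbar\phi\|_{4Q}+\|\nabla(\eta_t*\phi)\|_{4Q}.
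\]
By \eqref{E:Cauchy} and \eqref{E:Poincare},
\begin{equation}\label{E:local}
\|\phi-a_Q(\phi)\|_{2Q}\le Ct\,[\phi]_Q .
\end{equation}
With the convention $\inf\emptyset=\infty$, set
\begin{gather*}
\Gamma_Q=|Q|^{-1/s}\inf\big\{[\psi]_Q:\ \psi\in C_c^\infty(D),\ a_Q(\psi)=1\big\},\\
m_Q=\min\big(t^{-1},\max(1,\Gamma_Q)\big),\qquad m=\sum_Qm_Q1_Q .
\end{gather*}
If $\Gamma_Q<t^{-1}$, choose $\psi_Q\in C_c^\infty(D)$ with $a_Q(\psi_Q)=1$ and $[\psi_Q]_Q\le2m_Q|Q|^{1/s}$. Otherwise $m_Q=t^{-1}$, and we take $\psi_Q=0$. In both cases, using \eqref{E:local} in the first,
\begin{equation}\label{E:psi}
\|1-\psi_Q\|_{2Q}+t\|\dbar\psi_Q\|_{2Q}\le Ct\,m_Q|Q|^{1/s}.
\end{equation}

\emph{Step 2: local functionals.}
Suppose $\Gamma_Q>1$. Then $m_Q\le\Gamma_Q$, so
\[
m_Q|Q|^{1/s}|a_Q(\phi)|\le[\phi]_Q,\qquad\phi\in C_c^\infty(D).
\]
Apply Hahn--Banach to the space of pairs $(\dbar\phi,\nabla(\eta_t*\phi))$ restricted to $4Q$. This gives a functional
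\[
\sigma_Q(g)=\int_{4Q}\nu_0\,g+\int_{4Q}\nu\cdot\nabla h
\]
with $\sigma_Q(\dbar\phi)=a_Q(\phi)$ and
\begin{equation}\label{E:sigma}
m_Q|Q|^{1/s}|\sigma_Q(g)|\le\|g\|_{4Q}+\|\nabla h\|_{4Q}.
\end{equation}
For $p>1$, $\nu_0$ and $\nu$ are $L^p$ functions. For $p=1$ they are at first measures. The identity $\sigma_Q(\dbar\phi)=a_Q(\phi)$ then shows that $\dbar\nu_0$ is smooth on $D$. By \eqref{E:Weyl}, $\nu_0$ may be replaced by the $L^1$ function $\nu_0|_D$. The term containing $\nu$ is weak-$*$ continuous in $g$, since $h$ is obtained from $g$ and $Gg$ by convolution with $C_c^\infty$ kernels. So $\sigma_Q$ is given by an $L^p$ function in all cases.

If $\Gamma_Q\le1$, then $m_Q=1$, and we put $\sigma_Q(g)=\av h_Q$. Now define
\[
y=\sum_Qm_Q\big(h-\av h_Q+\sigma_Q(g)\big)1_Q .
\]
If $g=\dbar\phi$ with $\phi\in C_c^\infty(D)$, then $y=mh$. For general $g$, the bounds \eqref{E:Poincare}, \eqref{E:sigma} and $m\le t^{-1}$ give
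\[
\|y\|\le C(\|g\|+\|h\|+\|\nabla h\|)\le CN\|g\| .
\]
Let $c$ be the function associated to $(h,y)$ by Lemma \ref{L:split}. It is linear in $g$, and
\begin{equation}\label{E:c}
\|\nabla c\|+\|mc\|\le CN^4\|g\| .
\end{equation}

\emph{Step 3: the operators.}
Let $\{\chi_Q\}$ be a smooth partition of unity on $\C$, with $\chi_Q\ge0$ supported in $2Q$ and $|\nabla\chi_Q|\le C/t$. Define
\begin{gather*}
Ag=\sum_Q\av c_Q\,\chi_Q\psi_Q,\qquad
Bg=\sum_Q\av{\eta_t*g}_Q\,\chi_Q\psi_Q,\\
Eg=\big(\kappa_t*g+c-Ag\big)\big|_D .
\end{gather*}
The sums are locally finite, so $Ag$ is smooth and supported in $D$. Since $tm_Q\le1$, \eqref{E:psi} gives $\|\psi_Q\|_{2Q}\le C|Q|^{1/s}$. Hence $\|B\|\le C$. As $m\ge1$, also $\|Ag\|\le C\|c\|\le CN^4\|g\|$.

Note that $m_Q|Q|^{1/s}|\av c_Q|\le\|mc\|_Q$. So \eqref{E:psi} and \eqref{E:Poincare} imply
\[
\|\av c_Q\psi_Q-c\|_{2Q}+t\|\av c_Q\dbar\psi_Q\|_{2Q}\le Ct\big(\|mc\|_Q+\|\nabla c\|_{2Q}\big).
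\]
Because $\sum\chi_Q=1$,
\begin{align*}
Ag-c&=\sum_Q\chi_Q\big(\av c_Q\psi_Q-c\big),\\
\dbar Ag&=\sum_Q\chi_Q\av c_Q\,\dbar\psi_Q+\sum_Q\big(\av c_Q\psi_Q-c\big)\dbar\chi_Q .
\end{align*}
With \eqref{E:c} and $\|\kappa_t\|_{L^1}\le2t$, these formulas prove (1) and (2).

If $g=\dbar\phi$ with $\phi\in C_c^\infty(D)$, then $c=h=\eta_t*\phi$. Thus $Ag=B\phi$, and $Eg=\phi-B\phi$ by \eqref{E:Cauchy}. For $\phi\in V(D)$, apply these identities to $\phi_L=\chi(\cdot/L)\phi$, where $\chi\in C_c^\infty(\C)$ equals $1$ near $0$. As $L\to\infty$, $\phi_L\to\phi$ and $\dbar\phi_L\to\dbar\phi$ when paired with any $L^p$ function. The operators are regular, so (3) follows.
\end{proof}

\section{The $L^p$ estimate on product spaces}\label{S:product}

This section proves \eqref{E:homotopy} and the bound on $\|H\|$, which imply the upper bound in \eqref{E:main}. Dilating $\C^n$ multiplies $K_p(D_q)$ and $\|H\|$ by the same factor. So assume $K_p(D_q)=1$. Then $K_p(D_j)\le1$ for $q\le j\le n$.

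\subsection{Test forms}
Pair forms by $\langle f,\varphi\rangle=\sum_J\int_\Omega f_J\varphi_J$, and give $\varphi$ the norm $\|\varphi\|=\max_J\|\varphi_J\|_{L^s(\Omega)}$. Let $e_j$ be exterior multiplication by $d\bar z_j$ and $\iota_j$ its transpose, so that $\iota_le_j+e_j\iota_l=\delta_{jl}$. With $\dbar_j=\partial/\partial\bar z_j$, the formal transpose of $\dbar$ is $\vartheta=-\sum_j\iota_j\dbar_j$.

Let $\st$ be the span of the forms $\phi_1(z_1)\cdots\phi_n(z_n)\,d\bar z_J$, where $\phi_j\in V(D_j)$ for $j\in J$ and $\phi_j\in W(D_j)$ for $j\notin J$. Then $\vartheta\st\subset\st$. Cutting off at infinity as above shows that
\begin{equation}\label{E:parts}
\langle\dbar f,\varphi\rangle=\langle f,\vartheta\varphi\rangle\qquad\text{if }f,\dbar f\in L^p\text{ and }\varphi\in\st .
\end{equation}

A regular operator on $L^s(D_j)$ induces a regular operator on $L^s(\Omega)$ with the same norm, acting in the variable $z_j$. For $s<\infty$ this is Fubini's theorem. For $s=\infty$, extend the transpose to $L^1(\Omega)$ and take the adjoint. Operators induced from different factors commute.

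For $q\le j\le n$ and $k\ge1$, let $A_{j,k},B_{j,k},E_{j,k}$ be induced by the operators of Proposition \ref{P:approx}, with $D=D_j$ and $N=2^k$. They act on forms coefficientwise. Define
\[
a_{j,k}=-e_jA_{j,k},\qquad
r_{j,k}=\iota_je_j\,(I-\dbar_jA_{j,k})+e_j\iota_j\,(I-B_{j,k}).
\]
Thus $r_{j,k}$ acts on the coefficient $\varphi_J$ by $I-B_{j,k}$ if $j\in J$, and by $I-\dbar_jA_{j,k}$ if $j\notin J$. For $l\ne j$, it commutes with all $r_{l,k'}$ and $a_{l,k'}$.

The operator $a_{j,k}$ preserves $\st$. In $\vartheta a_{j,k}+a_{j,k}\vartheta$, the terms containing $\dbar_l$ with $l\ne j$ cancel. By part (3) of Proposition \ref{P:approx}, what remains is
\begin{equation}\label{E:one}
\vartheta a_{j,k}+a_{j,k}\vartheta=I-r_{j,k}\qquad\text{on }\st .
\end{equation}
Consequently $r_{j,k}$ preserves $\st$ and commutes with $\vartheta$ there.

Let $b_k=C\,16^k$, with $C\ge1$ so large that $a_{j,k}$, $r_{j,k}$ and $\dbar_jA_{j,k}$ have norm at most $b_k$, and $\|E_{j,k}\|\le b_k2^{-2^k}$. The key point is that the approximate inverse on $D_j$ takes values in $V(D_j)$. So part (3) of Proposition \ref{P:approx} applies to its range, and for $k\ge2$
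\[
r_{j,k-1}a_{j,k}=-e_j(I-B_{j,k-1})A_{j,k}=-e_jE_{j,k-1}\,\dbar_jA_{j,k}.
\]
Therefore
\begin{equation}\label{E:small}
\|r_{j,k-1}a_{j,k}\|\le b_k^2\,2^{-2^{k-1}} .
\end{equation}

\subsection{The iteration}
Put
\[
R_k=\prod_{j=q}^nr_{j,k},\qquad
S_k=\sum_{j=q}^na_{j,k}\prod_{q\le l<j}r_{l,k},\qquad
P_k=R_1\cdots R_k,
\]
with $P_0=I$. By \eqref{E:one}, $\vartheta S_k+S_k\vartheta=I-R_k$ on $\st$. Hence the sums $U_k=\sum_{i=1}^kP_{i-1}S_i$ satisfy
\begin{equation}\label{E:partial}
\vartheta U_k+U_k\vartheta=I-P_k\qquad\text{on }\st .
\end{equation}

In the $j$-th term of $P_{k-1}S_k=P_{k-2}R_{k-1}S_k$, the factor $r_{j,k-1}$ can be placed next to $a_{j,k}$. There are at most $nk-2$ other factors, each of norm at most $b_k$. So \eqref{E:small} gives
\[
\|P_{k-1}S_k\|\le n\,b_k^{nk}\,2^{-2^{k-1}},\qquad k\ge2 .
\]
Since $b_k^{nk}=\exp O(nk^2)$, these bounds are summable. Thus $U_k$ converges in norm to a regular operator $U$ with $\|U\|\le C_n$. Let $H$ be the transpose of $U$.

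Now let $\varphi=\phi_1\cdots\phi_n\,d\bar z_J\in\st$ with $|J|\ge q$. The set $J$ contains some $j\ge q$. For this $j$, $r_{j,k}\varphi=E_{j,k}\dbar_j\varphi$, and so
\[
\|P_k\varphi\|\le b_k^{nk}\,2^{-2^k}\|\dbar_j\varphi\|\longrightarrow0 .
\]
If $f$ has degree $|J|$ and $f,\dbar f\in L^p$, then \eqref{E:partial} and \eqref{E:parts} give
\[
\langle f,\varphi\rangle=\langle\dbar f,U_k\varphi\rangle+\langle f,U_k\vartheta\varphi\rangle+\langle f,P_k\varphi\rangle .
\]
In the limit, $\langle f,\varphi\rangle=\langle H\dbar f,\varphi\rangle+\langle Hf,\vartheta\varphi\rangle$. Products of functions in $C_c^\infty(D_j)$ span a dense subspace of $C_c^\infty(\Omega)$. This proves \eqref{E:homotopy}. \qed

\section{The condition on the factors is necessary}\label{S:necessary}

It remains to prove the lower bound in \eqref{E:main}. Let $0<L<K_p(D_q)$ and $0<\ve<1$. By Lemma \ref{L:dual}, for each $j\le q$ there is $\phi_j\in C_c^\infty(D_j)$ with $\|\phi_j\|_s=1$ and $\|\dbar\phi_j\|_s\le1/L$. Choose $g_j\in C_c^\infty(D_j)$ with $\|g_j\|_p\le1$ and $|\int g_j\phi_j|\ge1-\ve$. For large $a>0$, the function
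\[
\tilde g(z)=g_1(z)-2g_1(z-a)+g_1(z-2a)
\]
satisfies $\|\tilde g\|_p\le4$ and $\int\tilde g\phi_1=\int g_1\phi_1$. Moreover $\int_\C\tilde g=\int_\C z\tilde g=0$. Its Cauchy transform $v$, which solves $\dbar v=\tilde g$, is therefore $O(|z|^{-3})$ and belongs to $L^p(\C)$.

For $\delta>0$, let $w=\exp\big(-\delta\sum_{j>q}\sqrt{1+|z_j|^2}\big)$. Denote its norm in $L^p(D_{q+1}\times\dots\times D_n)$ by $M$; if $q=n$, take $w=M=1$. Consider the closed form
\[
f=\dbar\big(v(z_1)g_2(z_2)\cdots g_q(z_q)\,w\;d\bar z_2\wedge\dots\wedge d\bar z_q\big)
\]
on $\Omega$. Then $\|f\|_p\le(4+n\delta\|v\|_p)M$.

Suppose $\dbar u=f$, and let $J_j=\{1,\dots,q\}\setminus\{j\}$. The coefficient of $d\bar z_1\wedge\dots\wedge d\bar z_q$ in this equation reads
\[
\sum_{j\le q}\pm\dbar_ju_{J_j}=\tilde g\,g_2\cdots g_q\,w .
\]
Pair with $\phi_1\cdots\phi_q$ in the first $q$ variables, and take the $L^p$ norm in the others. The result is $(1-\ve)^qM\le L^{-1}\|u\|_p$. Hence
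\[
K_{p,q}(\Omega)\ge\frac{(1-\ve)^qL}{4+n\delta\|v\|_p}.
\]
Let $\delta\to0$, then $\ve\to0$ and $L\to K_p(D_q)$. This completes the proof of Theorem \ref{T:main}. \qed

\section{The Hartogs triangles}\label{S:Hartogs}

The proof of Theorem \ref{T:Hartogs} uses Theorem \ref{T:main} only on the bidisc, where the estimate is already known \cite{Yuan,Li}. Write $\beta=1/\gamma$ and $\mu=\min(1,\beta)$. In Sections \ref{SS:cover} and \ref{SS:series}, constants depend only on $\gamma$ and $\ve$.

\subsection{Lifting the equation}\label{SS:cover}
Let $\Pi=\{\zeta\in\C:\operatorname{Re}\zeta<0\}$, and write $x=\operatorname{Re}\zeta$. The map
\[
\Lambda:\D\times\Pi\to\h_\gamma,\qquad\Lambda(w,\zeta)=(we^{\beta\zeta},e^\zeta),
\]
is a holomorphic covering with real Jacobian $e^{(2+2\beta)x}$. Its deck group is generated by $\tau(w,\zeta)=(e^{-2\pi i\beta}w,\zeta+2\pi i)$. The sets
\[
X_k=\{(w,\zeta)\in\D\times\Pi:\ 2\pi k\le\operatorname{Im}\zeta<2\pi(k+1)\},\qquad k\in\Z,
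\]
are fundamental domains. With $a=\alpha+(2+2\beta)/p$, every function $u$ on $\h_\gamma$ satisfies
\begin{equation}\label{E:change}
\big\||z_2|^\alpha u\big\|_{L^p(\h_\gamma)}=\|e^{ax}\,u\circ\Lambda\|_{L^p(X_k)} .
\end{equation}

Let $f=f_1d\bar z_1+f_2d\bar z_2$ be closed, with $M=\big\||z_2|^{\alpha+\ve}f\big\|_p<\infty$. Its pullback is the closed, $\tau$-invariant form
\[
F=(f_1\circ\Lambda)\,e^{\beta\bar\zeta}\,(d\bar w+\beta\bar w\,d\bar\zeta)+(f_2\circ\Lambda)\,e^{\bar\zeta}\,d\bar\zeta .
\]
Each term contains a factor of modulus at most $e^{\mu x}$. Hence
\begin{equation}\label{E:F}
\|e^{(a+\ve-\mu)x}F\|_{L^p(X_k)}\le CM\qquad\text{for all }k .
\end{equation}

\subsection{A Poincar\'e series}\label{SS:series}
Choose $b\in C_c^\infty(\R)$ with $b(0)=1$, supported in $\{|\xi|<\mu-\ve\}$. Put $\Psi(\zeta)=\int b(\xi)e^{\xi\zeta}\,d\xi$. This function is entire, and integration by parts gives
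\begin{equation}\label{E:Psi}
|\Psi(\zeta)|\le C|1-\zeta|^{-10}e^{(\ve-\mu)x},\qquad\zeta\in\Pi .
\end{equation}
Since $\mu\le1$, Poisson summation shows that
\begin{equation}\label{E:Poisson}
\sum_{k\in\Z}\Psi(\zeta+2\pi ik)=\sum_{l\in\Z}b(l)e^{l\zeta}=1 .
\end{equation}

The form $\Phi=e^{a\zeta}(1-\zeta)^6\Psi F$ is closed. On $X_k$, $|1-\zeta|\ge(1+|k|)/C$. So \eqref{E:F} and \eqref{E:Psi} imply
\[
\big\||1-\zeta|^2\Phi\big\|_{L^p(\D\times\Pi)}\le CM\sum_k(1+|k|)^{-2}\le CM .
\]
The map $\omega=(\zeta+1)/(\zeta-1)$ takes $\Pi$ onto $\D$, with $|d\omega/d\zeta|=2|1-\zeta|^{-2}\le2$. In the coordinates $(w,\omega)$, $\Phi$ is therefore a closed form on $\D^2$ with $L^p$ norm at most $CM$. Theorem \ref{T:main} gives a solution of $\dbar v=\Phi$, linear in $f$, with $\|v\|_{L^p(\D^2)}\le CM$. Returning to the variable $\zeta$, and using $|1-\zeta|\ge1$,
\[
\big\||1-\zeta|^{-4}v\big\|_{L^p(\D\times\Pi)}\le CM .
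\]

Put $Y=e^{-a\zeta}(1-\zeta)^{-6}v$. Then $\dbar Y=\Psi F$, and
\[
\|e^{ax}Y\|_{L^p(X_k)}\le CM(1+|k|)^{-2}.
\]
The map $\tau$ preserves volume and $x$. Hence the series $\tilde u=\sum_{k\in\Z}Y\circ\tau^k$ converges in $L^1_{\rm loc}$, is $\tau$-invariant, and satisfies $\|e^{ax}\tilde u\|_{L^p(X_0)}\le CM$. By \eqref{E:Poisson} and the invariance of $F$,
\[
\dbar\tilde u=\sum_k\Psi(\zeta+2\pi ik)\,F=F .
\]
Thus $\tilde u=(Tf)\circ\Lambda$ for a function $Tf$ on $\h_\gamma$ with $\dbar Tf=f$. The estimate in Theorem \ref{T:Hartogs} follows from \eqref{E:change}. \qed

\subsection{Dependence on $p$}\label{SS:examples}
On products of smoothly bounded domains, one solution satisfies the estimates for all $p$ at once \cite{Yuan,Li}. This fails on $\h_\gamma$. It also fails on products, if the constants are to be uniform as in Corollary \ref{C:bounded}.

\begin{proposition}
\begin{enumerate}
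\item Let $1\le p_0<1+\beta$ and $2+2\beta\le p_1\le\infty$. There is no $K$ such that every bounded closed $(0,1)$-form $f$ on $\h_\gamma$ has a solution $u\in L^{p_1}$ with $\|u\|_{p_0}\le K\|f\|_{p_0}$.
\item Let $\Omega_r=\{r^3<|z_1|<1\}\times\{r^3<|z_2|<1\}$. There is no $K$, independent of $0<r<1$, such that every bounded closed $(0,1)$-form $f$ on $\Omega_r$ has a solution $u$ with both $\|u\|_1\le K\|f\|_1$ and $\|u\|_\infty\le K\|f\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. On a Reinhardt domain, the projection onto a Fourier mode of the torus action is a contraction on every $L^p$. It maps holomorphic functions to multiples of the corresponding monomial. Take $r>0$ small.

(1) Let $u_0=\chi(|z_2|/r)/z_2$ and $f=\dbar u_0$. Then $\|f\|_{p_0}\le Cr^{(2+2\beta)/p_0-2}$, which tends to $0$ with $r$. The projection of a solution $u$ onto the mode $(0,-1)$ has the form $u_0-c/z_2$. Since $1/z_2\notin L^{p_1}(\h_\gamma)$, the condition $u\in L^{p_1}$ forces $c=0$. Then $\|u\|_{p_0}\ge\|u_0\|_{p_0}$, which stays bounded below as $r\to0$.

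(2) Let $u_0=\chi(|z|/r)/(z_1z_2)$ and $f=\dbar u_0$. Then $\|f\|_1\le Cr$ and $\|f\|_\infty\le Cr^{-5}$. The projection of a solution onto the mode $(-1,-1)$ is $(\chi(|z|/r)-c)/(z_1z_2)$. The $L^1$ estimate on $\{|z|>2r\}$ gives $|1-c|\le CKr$. The $L^\infty$ estimate near $|z_1|=|z_2|=r^3$ gives $|c|\le CKr$. These are incompatible for small $r$.
\end{proof}

\end{document}
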